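\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title[Complexity does not determine quantum randomness]{Initial segment complexity does not determine quantum Martin-L\"of randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
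We construct a Martin-L\"of random bitstring $X$, a pure product state $\rho$ which is not quantum Martin-L\"of random (q-MLR), and a computable sequence of unitaries carrying the initial segments of $X$ asymptotically onto those of $\rho$. Hence Bhojraj's complexity $QK$ satisfies $QK^{\epsilon}(\rho_n)=K(X\uh n)+O_\epsilon(1)$ for every $\epsilon\in(0,1)$. Moreover, q-MLR is not characterized by a lower bound on any complexity notion that is stable under computable unitaries and small errors.

Among mixed states, we find a random and a non-random one whose $QK$ complexities agree up to a single constant, for all $n$ and all $\epsilon$.

We also determine what $QK$ does reveal. Every q-MLR state satisfies $\sum_n2^{n-QK^\epsilon(\rho_n)}<\infty$, and this is optimal. A lower bound $g$ on $QK$ forces q-MLR exactly when $g(n)\geq n+K(n)-O(1)$ infinitely often.
\end{abstract}

\tableofcontents

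\section{Introduction and Overview}

An infinite bitstring $X$ can be called random because it escapes every effective null set, or because its initial segments have no short descriptions. The two views agree. If $K$ denotes prefix-free Kolmogorov complexity, then each of
\[
K(X\uh n)\geq n-O(1),\qquad K(X\uh n)-n\to\infty,\qquad \sum_n2^{n-K(X\uh n)}<\infty
\]
is equivalent to Martin-L\"of randomness. These are the Levin--Schnorr condition, the Chaitin condition (see \cite{DH}) and the ample excess condition of Miller and Yu \cite{MY08}.

Both views have quantum counterparts. There are several notions of descriptive complexity for finitely many qubits \cite{BDL,Gacs,Vit}. For infinite sequences of qubits, called \emph{states}, Nies and Scholz \cite{NS} defined quantum Martin-L\"of randomness (q-MLR) and took the first steps towards characterizing it by incompressibility.

Bhojraj \cite{B} then introduced the complexity $QK^\epsilon$. His central result is that a state $\rho$ is \emph{weak Solovay random} if and only if $QK^\epsilon(\rho_n)-n\to\infty$ for all $\epsilon$. He left open the problem of characterizing q-MLR by complexity, and noted that $QK$ would solve it if weak Solovay randomness and q-MLR coincide. He also asked how $QK$ relates to measurement randomness.

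The closest negative result known to us is due to Nies and Stephan \cite{NSt}. For probability measures, with complexity defined as an average of $K$, both directions of the Levin--Schnorr theorem fail. This excludes one condition on one complexity notion. We exclude every condition on $QK$ that ignores additive constants, and every lower bound on a broad class of other notions.

Here is an outline. Sections \ref{sec:QK} and \ref{sec:rand} review $QK$ and quantum randomness and prove four lemmas. The main results are in Section \ref{sec:main}.

Theorem \ref{thm:pure} gives a Martin-L\"of random $X$, a pure product state $\rho$ that is not q-MLR, and computable unitaries $V_n$ such that the trace distance between $V_n\ket{X\uh n}$ and $\rho_n$ tends to $0$. It follows that
\[
QK^\epsilon(\rho_n)=K(X\uh n)+O_\epsilon(1)\qquad\text{for all }\epsilon\in(0,1).
\]
In particular $\rho$ is weak Solovay random. By the Levin--Schnorr theorem, no bitstring can behave like $\rho$. Corollary \ref{cor:robust} draws the consequence for other complexity notions.

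One might still hope to recover randomness from the way $QK^\epsilon$ varies with $\epsilon$. Theorem \ref{thm:uniform} rules this out. It gives two diagonal states, one q-MLR and the other not even measurement random, whose complexities differ by at most one constant for all $n$ and $\epsilon$.

Theorem \ref{thm:ample} strengthens the Chaitin condition of \cite{B} to the ample excess condition for all q-MLR states, and Corollary \ref{cor:ample} shows that nothing more can be required. Theorem \ref{thm:force} identifies the lower bounds on $QK$ that imply q-MLR. Theorem \ref{thm:turing} shows that the gap between incompressibility and randomness occurs only for states that compute the halting problem.

In summary, the classical equivalence between randomness and incompressibility of each initial segment breaks down for qubits, even in the absence of entanglement.

\section{The Definition and Some Properties of QK}\label{sec:QK}

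For background on $K$ and Martin-L\"of randomness see \cite{DH}. Qubits are numbered $1,2,\dots$. When we add, multiply or compare operators, we identify an operator on the first $n$ qubits with its tensor product with the identity. The normalized trace $\tau(A)=2^{-n}\Tr A$ respects this identification. For a projection $P$ we write $P^\perp=I-P$.

A matrix is \emph{special} if its entries are algebraic. Inverses, spectral projections and projections onto ranges of special matrices can be computed exactly \cite{NS}. The trace distance is $D(\alpha,\beta)=\frac12\|\alpha-\beta\|_1$, and $\log$ is to base $2$. Constants in $O(1)$ do not depend on $n$ or $\epsilon$. Those in $O_\epsilon(1)$ may depend on $\epsilon$. Throughout, $0<\epsilon<1$.

\begin{defn}[\cite{B}]
For a nonzero special projection $P$ on $n$ qubits, let
\[
\cost(P)=K(P)+\log\rank P,
\]
where $K(P)$ is the complexity of the $2^n\times2^n$ matrix $P$. For a density matrix $\alpha$ on $n$ qubits,
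\[
QK^\epsilon(\alpha)=\min\{\cost(P):\ \Tr(\alpha P)>\epsilon\}.
\]
\end{defn}

The definition in \cite{B} uses orthonormal sets in place of projections. By Gram--Schmidt this changes $QK$ by at most an absolute constant. Since $P$ determines $n$,
\begin{equation}\label{eq:trivial}
\cost(P)\geq K(n)+\log\rank P-O(1).
\end{equation}
By \cite[Theorem 2.2]{B} and monotonicity in $\epsilon$, every finite bitstring $x$ satisfies
\begin{equation}\label{eq:classical}
QK^\epsilon(\proj x)=K(x)+O_\epsilon(1).
\end{equation}

\begin{lem}\label{lem:stable}
Let $(V_n)$ be a computable sequence of special unitaries, with $V_n$ acting on $n$ qubits. If $D(V_n\alpha V_n^*,\beta)\leq\gamma<\epsilon$, then $QK^{\epsilon-\gamma}(\beta)\leq QK^\epsilon(\alpha)+O(1)$.
\end{lem}

\begin{proof}
If $\Tr(\alpha P)>\epsilon$ then $\Tr(\beta V_nPV_n^*)>\epsilon-\gamma$. The projection $V_nPV_n^*$ is computable from $P$ and has the same rank.
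\end{proof}

\begin{lem}\label{lem:rank}
Let $m,d\geq0$ be integers. If $P$ is a special projection on $n$ qubits with $\tau(P)\geq2^{-m-d}$, then
\[
\cost(P)\geq n-m+K(n,m)-\tfrac32d-O(1).
\]
\end{lem}

\begin{proof}
Let $j=n-\lceil\log\rank P\rceil$ and $r=j-m$, so that $r\leq d$. We can compute $(n,m)$ from $P$ and $r$. Hence $K(n,m)\leq K(P)+2\log(|r|+1)+O(1)$, and
\[
\cost(P)\geq n-m+K(n,m)-r-2\log(|r|+1)-O(1).
\]
For all integers $r\leq d$ we have $r+2\log(|r|+1)\leq\frac32d+O(1)$.
\end{proof}

\section{Quantum algorithmic randomness}\label{sec:rand}

The definitions below are from \cite{NS}, except for measurement randomness, which is from \cite{Bmeas}.

\begin{defn}
A \emph{state} is a sequence $\rho=(\rho_n)$ of density matrices on $n$ qubits such that tracing out the last qubit of $\rho_{n+1}$ gives $\rho_n$. For $A$ on the first $n$ qubits we write $\rho(A)=\Tr(\rho_nA)$.
\end{defn}

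A bitstring $X$ gives the state $(\proj{X\uh n})_n$. Diagonal states correspond to probability measures on Cantor space.

\begin{defn}
A \emph{q-$\Sigma^0_1$ set} is a computable increasing sequence $G=(G_n)$ of special projections, with $G_n$ on $n$ qubits. Put $\rho(G)=\sup_n\rho(G_n)$ and $\tau(G)=\sup_n\tau(G_n)$. A \emph{q-MLT} is a uniformly computable sequence $(G^k)$ of q-$\Sigma^0_1$ sets with $\tau(G^k)\leq2^{-k}$. A state $\rho$ is \emph{q-MLR} if $\inf_k\rho(G^k)=0$ for every q-MLT.
\end{defn}

A tail of a q-MLT is a q-MLT, so $\liminf_k\rho(G^k)>0$ already shows that $\rho$ is not q-MLR.

\begin{defn}
A state $\rho$ is \emph{weak Solovay random} if $\rho(P_k)\to0$ for every computable sequence of special projections with $\sum_k\tau(P_k)<\infty$. It is \emph{measurement random} if measuring its qubits one by one, in any computable sequence of bases, yields a Martin-L\"of random bitstring with probability one.
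\end{defn}

We use the following known facts.
\begin{enumerate}
\item[(F1)] A bitstring is Martin-L\"of random if and only if its state is q-MLR \cite{NS}.
\item[(F2)] A diagonal state is q-MLR if and only if its measure is concentrated on the Martin-L\"of random bitstrings \cite{Bqar,NSt}.
\item[(F3)] Every q-MLR state is measurement random \cite{Bmeas}.
\item[(F4)] A state $\rho$ is weak Solovay random if and only if $QK^\epsilon(\rho_n)-n\to\infty$ for all $\epsilon$ \cite[Theorem 4.1]{B}.
\end{enumerate}

The next lemma turns increasing positive operators into tests. The construction is that of Cuculescu's projections \cite{Cuc}, and Bhojraj used essentially the same one for quantum Solovay tests \cite{Bqar}.

\begin{lem}\label{lem:cuc}
Let $0\leq A_1\leq A_2\leq\cdots$ be a computable sequence of special matrices, with $A_n$ on $n$ qubits and $\tau(A_n)\leq1$. Let $R$ be a positive integer. Uniformly in these data there is a q-$\Sigma^0_1$ set $G$ with $\tau(G)\leq1/R$ such that, for all $n$,
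\[
G_n^\perp A_nG_n^\perp\leq RI\qquad\text{and}\qquad G_n^\perp\leq2(I+A_n/R)^{-1}.
\]
\end{lem}

\begin{proof}
Set $G_0=0$. Let $E_n$ be the spectral projection of $G_{n-1}^\perp A_nG_{n-1}^\perp$ for the interval $(R,\infty)$. Then $E_n\leq G_{n-1}^\perp$, so $G_n=G_{n-1}+E_n$ is a projection. The first inequality holds by the choice of $E_n$. For $j\leq n$ we have $R\,\tau(E_j)\leq\tau(E_jA_j)\leq\tau(E_jA_n)$. Summing over $j$ gives $R\,\tau(G_n)\leq\tau(A_n)\leq1$.

Put $B=I+A_n/R$. The first inequality gives $\|B^{1/2}G_n^\perp\|^2=\|G_n^\perp BG_n^\perp\|\leq2$. Hence $B^{1/2}G_n^\perp B^{1/2}\leq2I$, which is the second inequality.
\end{proof}

Our source of random states is the following variant of the proof of (F1).

\begin{lem}\label{lem:orth}
Let $C$ be a c.e.\ set of strings. For $z\in C$ let $Q(z)$ be a special projection, computable from $z$, with $\tau(Q(z))=2^{-|z|}$. Assume that $Q(z)Q(z')=0$ whenever $z$ and $z'$ are incomparable. Let $Z$ be Martin-L\"of random with all its prefixes in $C$. Suppose that $\rho$ is a state such that, for each $A$ on finitely many qubits,
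\[
\rho(A)=2^h\tau(Q(Z\uh h)A)\quad\text{for all large }h.
\]
Then $\rho(G^k)\to0$ for every q-MLT $(G^k)$.
\end{lem}

\begin{proof}
Fix a rational $\delta>0$. Let $U_k$ be the open set generated by those $z\in C$ with $2^{|z|}\tau(Q(z)G^k_n)>\delta$ for some $n$. The sets $U_k$ are uniformly $\Sigma^0_1$. If $F$ is a finite prefix-free set of such strings, then $\sum_{z\in F}Q(z)$ is a projection. So for large $n$,
\[
\delta\sum_{z\in F}2^{-|z|}\leq\sum_{z\in F}\tau(Q(z)G^k_n)\leq\tau(G^k_n)\leq2^{-k}.
\]
Thus $U_k$ has measure at most $2^{-k}/\delta$, and $Z$ lies in only finitely many $U_k$. But $\rho(G^k)>\delta$ implies $Z\in U_k$.
\end{proof}

\section{Relating QK to quantum Martin-L\"of randomness}\label{sec:main}

\subsection{A non-random state with the complexity of a random bitstring}

\begin{thm}\label{thm:pure}
There are a Martin-L\"of random bitstring $X=x_1x_2\cdots$ and a pure product state $\rho=\psi_1\otimes\psi_2\otimes\cdots$ with $\|\psi_n-\ket{x_n}\|\to0$ such that the following hold.
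\begin{enumerate}
\item There is a q-MLT with $\rho(G^k)\to1$. In particular, $\rho$ is not q-MLR.
\item There is a computable sequence of special unitaries $V_n$ with
\[
D\big(V_n\proj{X\uh n}V_n^*,\ \rho_n\big)\to0.
\]
\item For every $\epsilon\in(0,1)$, $QK^\epsilon(\rho_n)=K(X\uh n)+O_\epsilon(1)$.
\end{enumerate}
\end{thm}

The idea is as follows. We write the bits of Chaitin's $\Omega$ at positions determined by the times at which its prefixes are enumerated, and fill the other positions at random. This gives $X$. (Random bitstrings carrying $\Omega$ on a sparse set appear in \cite[Theorem 8.2]{Blog}.) To get $\rho$, we tilt each $1$ coming from $\Omega$ slightly towards $0$. At any given length, a computable circuit reproduces every tilt except possibly the last. However, the tilts make the alternatives for $\Omega$ overlap. A test can accumulate these overlaps over all lengths.

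Fix a left-c.e.\ Martin-L\"of random real $\Omega=0.\Omega(0)\Omega(1)\cdots$. Bits of $\Omega$ and of nodes of trees are indexed from $0$. Let
\[
T=\{z\in\{0,1\}^*:\ 0.z<\Omega\}.
\]
This is an infinite c.e.\ tree. Its strings of length $l$ are those lexicographically at most $\Omega\uh l$. Enumerate $T$ without repetition, each string after its proper prefixes. If $z$ is the $s$th string enumerated ($s\geq1$), assign it the qubit $t(z)=2s$. The finite tree $T_n=\{z:t(z)\leq n\}$ is computable from $n$. Put
\[
a_l=t(\Omega\uh l),\qquad m(n)=|\{l:a_l\leq n\}|.
\]
The $a_l$ increase strictly, $m(n)\to\infty$ and $m(n)\leq n/2$. Moreover,
\begin{equation}\label{eq:last}
\text{for $l<m(n)$, $\Omega\uh l$ is the lexicographically last string of length $l$ in $T_n$.}
\end{equation}

Let $\eta=(\eta_l)_{l\geq0}$ be a computable sequence of rationals in $[0,1]$. Define
\[
e^l_0=\ket0,\qquad e^l_1=\sqrt{\eta_l}\,\ket0+\sqrt{1-\eta_l}\,\ket1,\qquad p^l_b=\proj{e^l_b}.
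\]

\begin{defn}
$\sigma^\eta$ is the product state in which qubit $a_l$ is $e^l_{\Omega(l)}$, for every $l$, and all other qubits are maximally mixed. For the constant sequences $0$ and $1$ we write $\sigma^0$ and $\sigma^1$.
\end{defn}

For a string $z$ whose proper prefixes lie in $T$, let $S(z)$ be the tensor product, over $l<|z|$, of $p^l_{z(l)}$ acting on qubit $t(z\uh l)$. Then $\tau(S(z))=2^{-|z|}$, and
\begin{equation}\label{eq:local}
\sigma^\eta(A)=2^h\tau(S(\Omega\uh h)A)\quad\text{if $A$ acts trivially on the qubits $a_l$ with $l\geq h$.}
\end{equation}

\begin{lem}\label{lem:zero}
$\sigma^0(G^k)\to0$ for every q-MLT $(G^k)$.
\end{lem}

\begin{proof}
Take $\eta=0$. If $z,z'\in T$ are incomparable with longest common prefix $w$, then $S(z)$ and $S(z')$ have orthogonal factors on qubit $t(w)$. By \eqref{eq:local}, Lemma \ref{lem:orth} applies with $C=T$, $Q=S$ and $Z=\Omega$.
\end{proof}

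To treat $\eta\neq0$ we first study the full binary tree. Fix $h\geq1$, and take one auxiliary qubit for each string of length less than $h$. For $|z|=h$, let $\widetilde S(z)$ be the tensor product, over $l<h$, of $p^l_{z(l)}$ acting on the qubit labelled $z\uh l$. Let
\[
M_h=\sum_{|z|=h}\widetilde S(z).
\]
Although $\tau(M_h)=1$, most eigenvalues of $M_h$ are small. For $\eta=1$ this is the extinction of a critical branching process. The proof uses a fractional moment, as in the theory of multiplicative cascades \cite{KP}.

\begin{lem}\label{lem:cascade}
$\tau(\sqrt{M_h})^5\sum_{j<h}\eta_j\leq256$.
\end{lem}

\begin{proof}
Define $N_h=1$ and, for $j=h-1,\dots,0$,
\[
N_j=p^j_0\otimes N_{j+1}\otimes I+p^j_1\otimes I\otimes N_{j+1}.
\]
The three factors are the qubit at a node of depth $j$ and the qubits of its two subtrees. So $N_0=M_h$, and $\tau(N_j)=1$ for all $j$. Put $s_j=\tau(\sqrt{N_j})$.

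Diagonalize both copies of $N_{j+1}$. Then $N_j$ splits into $2\times2$ blocks $u^2p^j_0+v^2p^j_1$, where $u,v$ run independently through the eigenvalues of $\sqrt{N_{j+1}}$. Such a block has trace $u^2+v^2$ and determinant $u^2v^2(1-\eta_j)$. So the trace of its square root is
\[
\sqrt{u^2+v^2+2uv\sqrt{1-\eta_j}}\leq\sqrt{(u+v)^2-\eta_juv}\leq u+v-\frac{\eta_j}{4}\min(u,v).
\]
The last step uses $\sqrt{a^2-b}\leq a-b/(2a)$ and $uv/(u+v)\geq\frac12\min(u,v)$, and is trivial if $u=v=0$.

Regard $u,v$ as independent, uniformly chosen eigenvalues, counted with multiplicity, and write $s=s_{j+1}$. Then $\mathbb Eu=s$ and $\mathbb Eu^2=1$. Cauchy--Schwarz gives $s\leq s/2+\Pr(u\geq s/2)^{1/2}$, so $\Pr(u\geq s/2)\geq s^2/4$. Hence $\mathbb E\min(u,v)\geq s^5/32$. Averaging the normalized traces of the blocks, we get
\[
s_j\leq s_{j+1}-\frac{\eta_j}{256}\,s_{j+1}^5.
\]
In particular $s_0\leq s_j$ for all $j$. Summing over $j$ gives $0\leq s_0\leq1-s_0^5\sum_{j<h}\eta_j/256$.
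\end{proof}

A test can enumerate only the part of the tree weakly to the left of $\Omega$. The next proof shows that this part is enough.

\begin{lem}\label{lem:fail}
If $\sum_l\eta_l=\infty$, then there is a q-MLT with $\sigma^\eta(G^k)\geq1-2^{-k}$ for all $k$.
\end{lem}

\begin{proof}
Given $k$, put $R=2^k$. By Lemma \ref{lem:cascade}, we can compute $h=h(k)$ with $\tau(\sqrt{M_h})\leq2^{-3k}$. For $|z|=h$ define
\[
B_z=I+\frac1R\sum_{|z'|=h,\ z'\leq_{\rm lex}z}\widetilde S(z'),\qquad \phi_k(z)=2^h\tau\big(\widetilde S(z)B_z^{-1}\big)\geq0.
\]
The algebraic number $\phi_k(z)$ is computable from $k$ and $z$. It does not depend on $\Omega$ or on the enumeration of $T$.

We bound its average with a standard determinant inequality. Suppose $B=B'+E$ with $B'$ positive definite and $E\geq0$. Then
\[
\frac{\det B'}{\det B}=\det(I-B^{-1/2}EB^{-1/2})\leq\exp\big(-\Tr(EB^{-1})\big),
\]
so $\tau(EB^{-1})\leq\tau(\ln B)-\tau(\ln B')$. Apply this with $B=B_z$ and $E=\widetilde S(z)/R$, and sum over $z$. The sum telescopes. Since $\ln(1+x)\leq\sqrt x$ for $x\geq0$,
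\[
2^{-h}\sum_{|z|=h}\phi_k(z)\leq R\,\tau\big(\ln(I+M_h/R)\big)\leq\sqrt R\,\tau(\sqrt{M_h})\leq2^{-2k}.
\]
So the strings $z$ of length $h(k)$ with $\phi_k(z)>2^{-k}$ generate a clopen set of measure at most $2^{-k}$, computable from $k$. As $\Omega$ is Martin-L\"of random,
\begin{equation}\label{eq:good}
\phi_k(\Omega\uh h(k))\leq2^{-k}\quad\text{for all large }k.
\end{equation}

Now let $A^k_n=\sum\{S(z):z\in T_n,\ |z|=h\}$. This operator acts on the first $n$ qubits, increases with $n$, and has $\tau(A^k_n)\leq1$. Lemma \ref{lem:cuc} with $R=2^k$ produces a q-MLT $(G^k)$.

For large $n$, the sum defining $A^k_n$ runs over exactly the $z\leq_{\rm lex}\Omega\uh h$ of length $h$. The operator $B_{\Omega\uh h}$ involves only auxiliary qubits labelled by strings $w\in T$. Relabelling $w$ as $t(w)$ turns it into $I+A^k_n/R$, and turns $\widetilde S(\Omega\uh h)$ into $S(\Omega\uh h)$. Also, $A^k_n$ acts trivially on the qubits $a_l$ with $l\geq h$. By Lemma \ref{lem:cuc} and \eqref{eq:local},
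\[
1-\sigma^\eta(G^k_n)\leq2\,\sigma^\eta\big((I+A^k_n/R)^{-1}\big)=2\phi_k(\Omega\uh h).
\]
By \eqref{eq:good}, $\sigma^\eta(G^k)\geq1-2^{1-k}$ for all large $k$. A tail of $(G^k)$ is the required test.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pure}]
Take $\eta_l=1/(l+2)$. For a bitstring $Y=y_1y_2\cdots$, let $X^Y$ be the bitstring with $\Omega(l)$ at position $a_l$, for each $l$, and $y_n$ at every other position $n$. Let $\rho^Y$ be the pure product state with $e^l_{\Omega(l)}$ at position $a_l$ and $\ket{y_n}$ at every other position $n$. If $Y$ is uniformly distributed, then $X^Y$ has distribution $\sigma^0$, and the average of $\rho^Y$ is $\sigma^\eta$.

By Lemma \ref{lem:zero} and (F2), $X^Y$ is Martin-L\"of random for almost every $Y$. For the test of Lemma \ref{lem:fail}, monotone convergence gives
\[
\int\sum_k\big(1-\rho^Y(G^k)\big)\,dY=\sum_k\big(1-\sigma^\eta(G^k)\big)<\infty.
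\]
So $\rho^Y(G^k)\to1$ for almost every $Y$. Fix a $Y$ with both properties, and put $X=X^Y$ and $\rho=\rho^Y$. This proves (1). Also $\|\psi_n-\ket{x_n}\|\to0$, because $\eta_l\to0$.

We turn to (2). Let $V_1=I$. For $n\geq2$, start at the root of $T_n$ and move to the rightmost child in $T_n$ for as long as possible. Let $c$ be the string reached. Let $R_l$ be the real rotation with $R_l\ket1=e^l_1$. For each $l<|c|$ with $c(l)=1$, consider this gate:
\begin{quote}
apply $R_l$ to qubit $t(c\uh l)$, controlled on the qubits $t(c\uh j)$ with $j<l$ and $c(j)=0$ all being $\ket0$.
\end{quote}
The targets are distinct and no target is a control, so the gates commute. Let $V_n$ be their product. It is special and computable from $n$.

Write $m=m(n)\geq1$. By \eqref{eq:last}, $c$ extends $\Omega\uh(m-1)$. So for $l<m-1$ we have $t(c\uh l)=a_l$ and $x_{a_l}=\Omega(l)=c(l)$. On input $\ket{X\uh n}$, every gate with $l<m-1$ therefore fires, and turns the $\ket1$ at position $a_l$ into $e^l_1$.

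No other gate fires. This is clear if $|c|=m-1$. Otherwise $c\uh m\in T_n$ while $\Omega\uh m\notin T_n$. As $c\uh m\leq_{\rm lex}\Omega\uh m$, we must have $c(m-1)=0$ and $\Omega(m-1)=1$. Then there is no gate for $l=m-1$, and qubit $a_{m-1}$, which is $\ket1$, blocks all later gates.

Thus $V_n\ket{X\uh n}$ agrees with $\psi_1\otimes\cdots\otimes\psi_n$ except possibly at qubit $a_{m-1}$. There it may have $\ket1$ in place of $e^{m-1}_1$. The trace distance is at most $\sqrt{\eta_{m-1}}=(m(n)+1)^{-1/2}$, which tends to $0$.

For (3), fix $\epsilon$ and let $0<\gamma<\min(\epsilon,1-\epsilon)$. By (2) and Lemma \ref{lem:stable}, applied to $(V_n)$ and to $(V_n^*)$, for all large $n$,
\[
QK^{\epsilon-\gamma}(\proj{X\uh n})-O(1)\leq QK^\epsilon(\rho_n)\leq QK^{\epsilon+\gamma}(\proj{X\uh n})+O(1).
\]
Now apply \eqref{eq:classical}, and absorb the finitely many remaining $n$ into the constant.
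\end{proof}

By (3), (F4) and Chaitin's theorem, $\rho$ is weak Solovay random. In contrast, weak Solovay randomness implies q-MLR for products of vectors taken from a computable sequence of bases \cite[Corollary 4.2]{B}. So computability of the bases cannot be dropped there, even if they converge to the standard basis.

\begin{remark}\label{rem:exact}
The error in (2) cannot be removed. Suppose that $X$ is Martin-L\"of random, that $(V_n)$ is a computable sequence of special unitaries, and that $\rho_n=Q(X\uh n)$ for all $n$, where $Q(z)=V_{|z|}\proj zV_{|z|}^*$. Let $C$ consist of the $z$ with $Q(z\uh(j+1))\leq Q(z\uh j)$ for all $1\leq j<|z|$. Incomparable strings in $C$ have orthogonal projections, and coherence of $\rho$ puts all prefixes of $X$ in $C$. So $\rho$ is q-MLR by Lemma \ref{lem:orth}.
\end{remark}

Part (2) of Theorem \ref{thm:pure} does not mention $QK$, so it applies to other complexity notions.

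\begin{defn}
A family $(\kappa^\delta)_{0<\delta<1}$ of real-valued functions on density matrices is \emph{robust} if the following holds. For every computable sequence $(V_n)$ of special unitaries and every $\delta$, there are $\delta'\in(0,1)$, $\gamma>0$ and $c$ such that, for all $n$ and all $\alpha,\beta$ on $n$ qubits,
\[
D(V_n\alpha V_n^*,\beta)\leq\gamma\quad\Longrightarrow\quad\kappa^{\delta'}(\beta)\leq\kappa^\delta(\alpha)+c.
\]
A class $\mathcal C$ of functions $\mathbb N\to\mathbb R$ is a \emph{lower bound condition} if $f\in\mathcal C$ and $g\geq f-O(1)$ imply $g\in\mathcal C$.
\end{defn}

By Lemma \ref{lem:stable}, $QK$ is robust. By the triangle inequality, so is any notion that measures the shortest description up to trace distance $\delta$ and grows by at most a constant under computable unitaries. The Levin--Schnorr, Chaitin and ample excess conditions are all lower bound conditions.

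\begin{cor}\label{cor:robust}
There are no robust $\kappa$ and lower bound condition $\mathcal C$ such that, for all pure product states $\rho$,
\[
\rho\text{ is q-MLR}\iff\forall\delta\ \big[(n\mapsto\kappa^\delta(\rho_n))\in\mathcal C\big].
\]
\end{cor}

\begin{proof}
Take $X$, $\rho$ and $V_n$ from Theorem \ref{thm:pure}. By (F1), the state of $X$ would satisfy the right-hand side. Given $\delta$, robustness for $(V_n^*)$ gives $\delta'$ and $c$ with $\kappa^\delta(\rho_n)\geq\kappa^{\delta'}(\proj{X\uh n})-c$ for all large $n$. So $\rho$ would satisfy the right-hand side too.
\end{proof}

\subsection{A constant independent of \texorpdfstring{$\epsilon$}{epsilon}}

A change of universal machine alters all the numbers $QK^\epsilon(\rho_n)$ by a bounded amount. The next theorem shows that no property of these numbers which ignores bounded changes can characterize q-MLR or measurement randomness.

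\begin{thm}\label{thm:uniform}
There are $\emptyset'$-computable diagonal states $\nu,\mu$ and a constant $c$ such that $\nu$ is q-MLR (hence measurement random), $\mu$ is neither q-MLR nor measurement random, and
\[
|QK^\epsilon(\nu_n)-QK^\epsilon(\mu_n)|\leq c\qquad\text{for all $n$ and all $\epsilon\in(0,1)$.}
\]
\end{thm}

\begin{proof}
The states $\sigma^0$ and $\sigma^1$ will have the same complexity when $\epsilon$ is bounded away from $0$. We mix both with a random state that controls the complexity for small $\epsilon$.

For $i\geq1$, let $\theta^i$ be the product state which is $\ket{0^{4i-1}1}$ on the first $4i$ qubits and agrees with $\sigma^0$ on the others. Put
\[
\theta=\sum_{i\geq1}2^{-i}\theta^i,\qquad\nu=\tfrac12(\sigma^0+\theta),\qquad\mu=\tfrac12(\sigma^1+\theta).
\]
These states are diagonal and computable from $\Omega$.

\emph{Randomness.} By Lemma \ref{lem:fail}, $\mu$ is not q-MLR. By (F2), measuring it in the standard basis gives a non-random bitstring with positive probability.

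For $w\in\{0,1\}^{4i}$, let $F_w$ flip the qubits at which $w$ has a $1$. Then $\theta^i(A)\leq\sum_w\sigma^0(F_wAF_w)$ for $A\geq0$. Conjugating a q-MLT by $F_w$, and replacing its projections on fewer than $4i$ qubits by $0$, gives a q-MLT. So Lemma \ref{lem:zero} yields $\theta^i(G^k)\to0$ for every q-MLT. By dominated convergence $\nu(G^k)\to0$. Thus $\nu$ is q-MLR, and it is measurement random by (F3).

\emph{Two estimates.} Fix $n$, and write $m=m(n)$ and $f=n-m+K(n,m)$. Let $\pi$ be either $\nu$ or $\mu$, and let $\sigma$ be the corresponding one of $\sigma^0,\sigma^1$. Counting the qubits that are not maximally mixed shows that, for projections $P$ on $n$ qubits,
\begin{equation}\label{eq:density}
\sigma(P)\leq2^m\tau(P),\qquad\theta^i(P)\leq2^{m+4i}\tau(P).
\end{equation}
By \eqref{eq:last}, the matrices $\sigma^0_n$, $\sigma^1_n$ and $\theta_n$ can be computed from $n$, $m$ and the single bit $\Omega(m-1)$ (no bit is needed if $m=0$). So can $\theta^i_n$, given $i$. If $4i>n$ then $\theta^i_n=\proj{0^n}$. If $4i\leq n$, then the support projection $\Pi_i$ of $\theta^i_n$ has rank $2^{n-4i-m+m(4i)}\leq2^{n-m-2i}$. Hence
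\begin{equation}\label{eq:support}
\cost(\Pi_i)\leq f-2i+2\log i+O(1).
\end{equation}

\emph{The range $\epsilon\geq1/16$.} We show that $QK^\epsilon(\pi_n)=f+O(1)$. The projection onto the sum of the supports of $\sigma^0_n$, $\sigma^1_n$ and $\theta_n$ has rank at most $4\cdot2^{n-m}$. So it has cost at most $f+O(1)$, and $\pi$ gives it probability $1$.

Conversely, let $\pi(P)>1/16$. The $\theta^i$ with $i>4$ have total weight $1/32$ in $\pi$. So \eqref{eq:density} gives $2^{m+16}\tau(P)>1/32$, and Lemma \ref{lem:rank} gives $\cost(P)\geq f-O(1)$.

\emph{The range $\epsilon<1/16$.} We show that $QK^\epsilon(\pi_n)=QK^{2\epsilon}(\theta_n)+O(1)$. The upper bound holds because $\pi\geq\theta/2$. For the lower bound, let $\pi(P)>\epsilon$. We must find $P'$ with
\[
\theta(P')>2\epsilon\qquad\text{and}\qquad\cost(P')\leq\cost(P)+O(1).
\]
Choose $d\geq4$ with $2^{-d-1}\leq\epsilon<2^{-d}$.

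Suppose first that $n<4d+16$. Let $P'$ project onto the strings that are $0$ outside their last $20$ places. It contains the support of $\theta^i_n$ for every $i\geq d-1$, so $\theta(P')\geq2^{2-d}>2\epsilon$. Its cost is at most $K(n)+O(1)$, and \eqref{eq:trivial} finishes this case.

Now let $n\geq4d+16$, and put $L=\lfloor n/4\rfloor$. The $\theta^i$ with $i>L$ have total weight $2^{-L-1}\leq\epsilon/16$ in $\pi$. So at least one of the following holds:
\[
\text{(a)}\ \ \tfrac12\sigma(P)+\tfrac14\theta^1(P)+\tfrac18\theta^2(P)>\frac\epsilon4,\qquad
\text{(b)}\ \ \sum_{i=3}^L2^{-i-1}\theta^i(P)>\frac\epsilon4.
\]

In case (a), \eqref{eq:density} gives $\tau(P)>2^{-m-d-11}$. So $\cost(P)\geq f-\frac32d-O(1)$ by Lemma \ref{lem:rank}. Take $P'=\Pi_{d-1}$. Then $\theta(P')\geq2^{1-d}>2\epsilon$, and $\cost(P')\leq f-\frac32d+O(1)$ by \eqref{eq:support}.

In case (b) we move $P$ onto heavier components of $\theta$. For $v\in\{0,1\}^8$, define a partial isometry on $n$ qubits by
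\[
W_v\ket{0^{4i-1}1y}=\ket{0^{4i-9}1vy}\qquad(3\leq i\leq L,\ |y|=n-4i),
\]
and $W_v=0$ on the other basis vectors. Let $P'$ project onto the sum of the ranges of the $W_vP$. It is computable from $P$ and has rank at most $256\rank P$. Also $P'\geq W_vPW_v^*$, since the latter is a positive contraction whose range lies in that of $P'$.

For $3\leq i\leq L$, let $q_i$ be the distribution of bits $4i-7,\dots,4i$ under $\sigma^0$. Then $\theta^{i-2}_n=\sum_vq_i(v)W_v\theta^i_nW_v^*$, and $W_v^*W_v$ is the identity on the support of $\theta^i_n$. It follows that $\theta^{i-2}(P')\geq\theta^i(P)$. Therefore
\[
\theta(P')\geq\sum_{i=3}^L2^{2-i}\theta^i(P)>2\epsilon.
\]

In both ranges we have found a value for $QK^\epsilon(\pi_n)$, up to an absolute constant, which is the same for $\pi=\nu$ and $\pi=\mu$.
\end{proof}

\subsection{An ample excess type result}

By (F4), a weak Solovay random state satisfies $2^{n-QK^\epsilon(\rho_n)}\to0$. For q-MLR states these terms are summable. This extends the ample excess lemma of \cite{MY08} from bitstrings to states.

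\begin{thm}\label{thm:ample}
If $\rho$ is q-MLR, then $\sum_n2^{n-QK^\epsilon(\rho_n)}<\infty$ for every $\epsilon\in(0,1)$.
\end{thm}

\begin{proof}
Let $A_s=\sum_p2^{-|p|}P_p/\tau(P_p)$. Here $p$ runs over the programs of length at most $s$ on which the universal prefix-free machine outputs, within $s$ steps, a nonzero special projection $P_p$ on at most $s$ qubits. The $A_s$ increase, and $\tau(A_s)\leq1$ by Kraft's inequality. Let $(G^k)$ be the q-MLT given by Lemma \ref{lem:cuc} with $R=2^k$.

Suppose that the series diverges for some $\epsilon$. Let $P_n$ attain the minimum defining $QK^\epsilon(\rho_n)$, and put
\[
w_n=2^{n-QK^\epsilon(\rho_n)}=2^{-K(P_n)}/\tau(P_n).
\]
Given $N$, let $W=\sum_{n\leq N}w_n$ and $B=W^{-1}\sum_{n\leq N}w_nP_n$. Then $0\leq B\leq I$ and $\rho(B)>\epsilon$. For large $s$ we have $WB\leq A_s$. So $G=G^k_s$ satisfies $G^\perp BG^\perp\leq(2^k/W)I$.

The map $A\mapsto\rho(A^*A)^{1/2}$ is a seminorm. Applying it to $B^{1/2}=B^{1/2}G+B^{1/2}G^\perp$ gives
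\[
\sqrt\epsilon<\rho(GBG)^{1/2}+\rho(G^\perp BG^\perp)^{1/2}\leq\rho(G^k)^{1/2}+(2^k/W)^{1/2}.
\]
Letting $N\to\infty$, we get $\rho(G^k)\geq\epsilon$ for every $k$. So $\rho$ is not q-MLR.
\end{proof}

\begin{cor}\label{cor:ample}
Let $g:\mathbb N\to\mathbb N$ and $\epsilon\in(0,1)$. Some q-MLR state satisfies $QK^\epsilon(\rho_n)\leq g(n)+O_\epsilon(1)$ if and only if $\sum_n2^{n-g(n)}<\infty$.
\end{cor}

\begin{proof}
Necessity is Theorem \ref{thm:ample}. If the series converges, then by Miller and Yu \cite{MY11} some Martin-L\"of random $X$ has $K(X\uh n)\leq g(n)+O(1)$. Now use (F1) and \eqref{eq:classical}.
\end{proof}

\subsection{When incompressibility implies randomness}

Call a state $\rho$ \emph{$g$-complex} if $QK^\epsilon(\rho_n)\geq g(n)-O_\epsilon(1)$ for every $\epsilon\in(0,1)$. The `if' direction below parallels a result of \cite{NSt} on the average complexity of measures.

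\begin{thm}\label{thm:force}
Let $g:\mathbb N\to\mathbb N$. Every $g$-complex state is q-MLR if and only if $\liminf_n\,(n+K(n)-g(n))<\infty$.
\end{thm}

\begin{proof}
Put $h(n)=n+K(n)-g(n)$.

($\Longleftarrow$): Suppose that $\rho$ is $g$-complex and that $\rho(G^k)>\epsilon$ for all $k$, for some q-MLT. For each $k$ and all large $n$ we have $\rho(G^k_n)>\epsilon$, and so
\[
QK^\epsilon(\rho_n)\leq K(n)+K(k)+n-k+O(1).
\]
As $k-K(k)\to\infty$, it follows that $h(n)\to\infty$.

($\Longrightarrow$): Suppose that $h(n)\to\infty$. Choose positive integers $p_j$ such that $p_{j+1}\geq2p_j$ and $h(n)\geq p_1+\dots+p_j$ for all $n\geq p_{j+1}$. Split the indices $j$ into consecutive intervals $J_1,J_2,\dots$ with $|J_k|=k$. Independently for each $k$, pick $j_k\in J_k$ uniformly and set the bits in $[p_{j_k},2p_{j_k})$ to $0$. Choose all other bits by fair coin tosses. Let $\rho$ be the resulting diagonal state.

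Let $U_k$ be the set of bitstrings that vanish on $[p,2p)$ for some $p>k$. These sets form a Martin-L\"of test, and each has probability $1$ under $\rho$. So $\rho$ is not q-MLR.

Let $p_j\leq n<p_{j+1}$ with $j\geq2$ and $j\in J_k$. Unless $j_k=j$, at most $p_1+\dots+p_{j-1}\leq h(n)$ of the first $n$ bits are forced. Hence $\rho(P)\leq1/k+2^{h(n)}\tau(P)$ for every projection $P$ on $n$ qubits. For large $n$ we have $1/k<\epsilon/2$, so $\rho(P)>\epsilon$ implies $\tau(P)\geq\epsilon2^{-h(n)-1}$. By \eqref{eq:trivial},
\[
QK^\epsilon(\rho_n)\geq K(n)+n-h(n)-O_\epsilon(1)=g(n)-O_\epsilon(1).\qedhere
\]
\end{proof}

A bitstring $X$ is $2$-random (Martin-L\"of random relative to $\emptyset'$) if and only if $K(X\uh n)\geq n+K(n)-O(1)$ infinitely often \cite{Mil}. This gives the following.

\begin{cor}\label{cor:two}
Let $X$ be a bitstring and $g(n)=K(X\uh n)$. Every $g$-complex state is q-MLR if and only if $X$ is $2$-random.
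\end{cor}

Weaker bounds suffice for states of limited computational power. We say that a state \emph{computes} $\emptyset'$ if every oracle that approximates its matrix entries to arbitrary precision does so.

\begin{thm}\label{thm:turing}
If $\rho$ does not compute $\emptyset'$, then the following are equivalent.
\begin{enumerate}
\item $\rho$ is q-MLR.
\item $\sum_n2^{n-QK^\epsilon(\rho_n)}<\infty$ for all $\epsilon$.
\item $\rho$ is weak Solovay random.
\item $QK^\epsilon(\rho_n)\geq n-O_\epsilon(1)$ for all $\epsilon$.
\end{enumerate}
There is a $\emptyset'$-computable state satisfying (2), (3) and (4) but not (1).
\end{thm}

\begin{proof}
Theorem \ref{thm:ample} and (F4) give (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4) for all states. Suppose that (4) holds and that $\rho(G^k)>\epsilon$ for all $k$, for some q-MLT and rational $\epsilon>0$. From $\rho$ we can compute $r(k)$ with $\rho(G^{2k}_{r(k)})>\epsilon$. If $k$ enters $\emptyset'$ at a stage $s\geq r(k)$, then $G^{2k}_s$ is computable from $k$, and so
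\[
QK^\epsilon(\rho_s)\leq K(k)+s-2k+O(1).
\]
By (4) this happens for only finitely many $k$. Hence $\rho$ computes $\emptyset'$.

For the last claim take $\mu$ from Theorem \ref{thm:uniform}. It inherits (2) from $\nu$.
\end{proof}

\begin{remark}
The equivalence of (1), (3) and (4) is stated in \cite[Theorem 4.3]{B} for all states that do not compute $\emptyset''$. The state $\mu$ shows that this hypothesis is too weak. The proof there uses Martin's domination theorem, which covers the states whose \emph{jump} does not compute $\emptyset''$. None of these computes $\emptyset'$, so Theorem \ref{thm:turing} extends the corrected statement.
\end{remark}

\section{Conclusion}

The problem of characterizing q-MLR by $QK$ has a negative answer, and so does the corresponding problem for measurement randomness. For q-MLR, the best necessary lower bound is the ample excess condition, while a sufficient lower bound must be maximal infinitely often. By Corollary \ref{cor:robust}, a characterization by incompressibility must use a notion that is not robust, for example one that requires descriptions at different lengths to be compatible.

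Two questions remain. The bitstring $X$ in Theorem \ref{thm:pure} cannot be $2$-random, by Corollary \ref{cor:two}. Can it be any Martin-L\"of random bitstring that is not $2$-random?

Remark \ref{rem:exact} shows that exact computable conjugacy of initial segments preserves randomness when one of the two states is a random bitstring. We do not know whether this holds in general. That is, if $\nu$ is q-MLR and a state $\mu$ satisfies $\mu_n=V_n\nu_nV_n^*$ for a computable sequence of special unitaries, must $\mu$ be q-MLR?

\end{document}
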